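\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\xx}{{\boldsymbol\xi}}
\newcommand{\m}{\mathbf m}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Gsh}{\Gamma_{\rm shock}}
\newcommand{\Gso}{\Gamma_{\rm sonic}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Shock Diffraction as an Obstacle Problem]
{Shock Diffraction for the Nonlinear Wave System as an Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shock diffraction, nonlinear wave system, obstacle problem,
Bellman equation, free boundary, sonic boundary, optimal regularity}

\begin{abstract}
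We give a short proof of the theorem of Chen, Deng, and Xiang on the global
existence and optimal regularity of shock diffraction by a convex cornered
wedge for the nonlinear wave system. When the pressure is integrated twice in
time, the diffracted shock becomes the free boundary of an obstacle problem for
a Bellman operator with a comparison principle. The shock is thus found without
iteration and without solving any oblique derivative problem. One radial barrier
shows that it never degenerates. The proof covers all wedge angles and shock
strengths, and quotes only general elliptic theory.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the diffraction of a plane shock at a convex corner, a
problem studied by Lighthill \cite{Li}, for the nonlinear wave system
\begin{equation}\label{sys}
\rho_t+\dv\m=0,\qquad \m_t+\nabla p(\rho)=0,\qquad
p(\rho)=\rho^\gamma/\gamma,\quad\gamma>1 .
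\end{equation}
Here $\rho$ is the density and $\m$ the momentum, and $c^2(\rho)=p'(\rho)$
defines the sonic speed. Given $0<\rho_0<\rho_1$, put
\[
c_i=c(\rho_i),\qquad
\bar c^2(\rho)=\frac{p(\rho)-p(\rho_0)}{\rho-\rho_0},\qquad
\sigma=\bar c(\rho_1)\in(c_0,c_1).
\]
State (0) has density $\rho_0$ and is at rest. State (1) has density $\rho_1$
and momentum $((\rho_1-\rho_0)\sigma,0)$. The gas fills the sector
$\theta_w<\theta<\pi$, where $\theta_w\in(-\pi,0)$.

\medskip
{\bf Problem 1 (Initial-Boundary Value Problem).} {\it Solve \eqref{sys} in the
sector, with $\m$ tangent to the walls, starting from state $(1)$ in
$\{\theta>\pi/2\}$ and state $(0)$ in $\{\theta<\pi/2\}$.}

\medskip
A self-similar solution depends only on
$\xx=(\xi,\eta)=\mathbf x/t=(r\cos\theta,r\sin\theta)$. With $Z=r\partial_r$,
it satisfies
\begin{equation}\label{sss}
Z\rho=\dv\m,\qquad Z\m=\nabla p(\rho).
\end{equation}

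{\bf Problem 2 (Boundary Value Problem).} {\it Find a weak solution of
\eqref{sss} in the sector, with $\m$ tangent to the walls, which for large $r$
is state $(1)$ in $\{\xi<\sigma,\ \eta>0\}$ and state $(0)$ elsewhere.}

\medskip
Eliminating $\m$ gives
\begin{equation}\label{rho}
\Delta p(\rho)=(r^2\rho_r)_r ,
\end{equation}
which is elliptic exactly where $c(\rho)>r$. The incident shock bends on
entering the circle $r=c_1$ and becomes a free boundary for \eqref{rho}.

Building on \v Cani\'c--Keyfitz--Kim \cite{CKK} and on Kim's study \cite{Kim} of
the right-angled wedge, Chen--Deng--Xiang \cite{CDX} solved the problem for
every $\theta_w$. There are three difficulties. Ellipticity is lost on $r=c_1$,
the derivative condition on the shock is not oblique at the wall, and the shock
might collapse onto $r=c_0$. In \cite{CDX}, both the equation and the shock are
regularized, a degenerate oblique derivative problem is solved by Perron's
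method, and two nested fixed point arguments are applied. Two degenerate limit
configurations must then be excluded. Chen--Wang--Zhu \cite{CWZ} use this
scheme for the pressure gradient system; see also the survey \cite{Ch}.

Our approach is to change the unknown. Equation $\rho_{tt}=\Delta p$ suggests a
potential $w$ with $\Delta w=\rho-\rho_0$ and $w_{tt}=p(\rho)-p(\rho_0)$. It
should be positive behind the shock, zero ahead of it, and $C^1$ across it.
Since $p$ is convex, the self-similar profile of $w$ should solve an obstacle
problem for a Bellman operator. We solve that problem first. The
Rankine--Hugoniot conditions then hold automatically, the foot of the shock is
an ordinary free boundary point, and comparison with one radial function rules
out the collapse.

Integrating the unknown to obtain an obstacle problem is the idea of Baiocchi
\cite{Ba} and Duvaut \cite{Du}. We know of no earlier use of it for this
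problem; a different variational inequality, for steady transonic shocks, is
studied by Choi--Kim \cite{CK}. Our treatment of the free boundary follows
ideas of \cite{AC,Ca}. An ellipticity cutoff that is later removed by the
maximum principle appears in \cite{CKK,CF,CDX}. Planar topology is used in
\cite{CKK,CDX} to prove that the density is monotone along the shock. The
parabolic scaling and the barriers near the sonic circle are adapted from
\cite{CF,BCF}, and almost tangential boundary conditions are treated in
\cite{CFb}. What we need of these arguments is proved below.

In \S2 we state the main theorem and introduce the obstacle problem, which is
solved in \S3. In \S4 we remove the cutoff and prove that the shock is convex.
The regularity near the sonic boundary is obtained in \S5, and the global
solution is assembled in \S6.

\section{Mathematical Formulation and Main Theorem}

Dividing $\rho$ by $\rho_1$ and $\xx$ by $c_1$, we assume that $\rho_1=c_1=1$.

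\subsection{The Free Boundary Problem}
Let $\theta_1=\arccos\sigma$ and $P_1=(\sigma,\sin\theta_1)$. For a function
$R:[\theta_w,\pi]\to(0,1]$ that equals $1$ exactly on $[\theta_1,\pi]$, set
\begin{gather*}
\Omega=\{0<r<R(\theta),\ \theta_w<\theta<\pi\},\\
\Gsh=\{r=R(\theta),\ \theta_w\le\theta<\theta_1\},\qquad
\Gso=\{r=1,\ \theta_1\le\theta\le\pi\}.
\end{gather*}
Let $P_2$ be the endpoint of $\Gsh$ on the wall, and $O$ the origin. The shock
conditions of \cite[\S2]{CDX} are
\begin{gather}
R'=\frac{R\sqrt{R^2-\bar c^2}}{\bar c},\qquad
\bar c(\rho(P_2))=R(\theta_w),\label{rh}\\
\beta_1\rho_r+\beta_2\rho_\theta=0,\label{obl}
\end{gather}
where
\[
\beta_1=R'\big(c^2(r^2-\bar c^2)-3\bar c^2(c^2-r^2)\big),\qquad
\beta_2=3c^2(r^2-\bar c^2)-\bar c^2(c^2-r^2).
\]

{\bf Problem 3 (Free Boundary Problem).} {\it Find $R$ and a solution $\rho$ of
\eqref{rho} in $\Omega$ with \eqref{rh}--\eqref{obl} on $\Gsh$, $\rho=\rho_1$ on
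$\Gso$, and $\rho_\theta=0$ on the walls.}

\subsection{Main Theorem}
The following contains \cite[Theorem 2.1]{CDX}.

\begin{theorem}[Main Theorem]\label{main}
For every $\theta_w\in(-\pi,0)$, Problem {\rm 3} has a solution with
$c(\rho)>r$ in $\Omega$ and
\[
\rho\in C^\infty(\Omega)\cap C^{\alpha_0}(\overline\Omega),\qquad
R\in C^\infty([\theta_w,\theta_1))\cap C^2([\theta_w,\theta_1])
\]
for some $\alpha_0>0$. It extends to a solution of Problem {\rm 2}, and:
\begin{enumerate}
\item[\rm(i)] $\rho>\rho_0$ and $R>c_0$ on $\overline{\Gsh}$;
\item[\rm(ii)] $\overline{\Gsh}$ is strictly convex, and its curvature is
positive at every point other than $P_1$;
\item[\rm(iii)] $\rho$ is $C^{1,\alpha}$ up to $\Gso\setminus\{P_1\}$ for every
$\alpha<1$, and is Lipschitz across $\Gso$ and up to $P_1$ from inside $\Omega$;
\item[\rm(iv)] $\rho_r$ jumps at each point of $\Gso\setminus\{P_1\}$, and
$\nabla\rho$ has no limit at $P_1$ from inside $\Omega$. Thus the Lipschitz
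regularity is optimal in both places.
\end{enumerate}
\end{theorem}

\subsection{Reformulation as an Obstacle Problem}
Put $u_1=1-\rho_0$ and
\begin{gather*}
f(u)=p(\rho_0+u)-p(\rho_0),\qquad U(a)=a^{1/(\gamma-1)}-\rho_0,\\
f^*(a)=aU(a)-f(U(a)).
\end{gather*}
Then $f(u_1)=\sigma^2u_1$, and $U=(f^*)'$ is the inverse of $f'$. The Legendre
transform $f^*$ is smooth, convex, and nonnegative on $(0,\infty)$, and vanishes
only at $c_0^2$.

To a function $W(\xx)$ we attach
\[
u=\Delta W,\qquad \phi=(Z-2)W,\qquad \Pi=(Z-1)\phi=r^2W_{rr}-2rW_r+2W .
\]
If $w=t^2W(\mathbf x/t)$, then $\Pi=w_{tt}$. Since $\Delta Z=(Z+2)\Delta$,
\begin{equation}\label{id}
\Delta\phi=Zu,\qquad \nabla\Pi=Z\nabla\phi,\qquad \Delta\Pi=(r^2u_r)_r .
\end{equation}
So $(\rho,\m)=(\rho_0+u,\nabla\phi)$ solves \eqref{sss} wherever $\Pi=f(u)$.

Now $f(u)=\max_a(au-f^*(a))$, and we enforce ellipticity by restricting $a$.
For a constant $\kappa\in(0,\frac14]$, to be fixed in \S3.2, let
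\[
A(r)=r^2+\kappa(1-r^2),\qquad u_A=U(A),\qquad
g(u,r)=\max_{A(r)\le a\le1}\big(au-f^*(a)\big).
\]
Then $g=f$ for $u_A\le u\le u_1$. From now on $a=a(u,r)$ is the maximizer, unless
another value is specified. The function $g$ is locally $C^{1,1}$, with
\[
g_u=a,\qquad g_r=-rb,\qquad b:=2(1-\kappa)(u_A-u)_+\ge0 .
\]
Our operator is
\begin{gather*}
F[W]=g(u,r)-\Pi=\max_{A\le a\le1}\big(L_aW-f^*(a)\big),\\
L_a=(a-r^2)\partial_r^2+\frac a{r^2}\partial_\theta^2
+\Big(\frac ar+2r\Big)\partial_r-2 .
\end{gather*}

Even reflection in the walls turns the sector $\{0<r<1\}$ into a flat cone
$\Sigma$ without its vertex, on which $\theta$ has period $2(\pi-\theta_w)$.
The boundary data come from the even extension of
\[
W_1=\tfrac12u_1\ell_+^2,\qquad \ell=\sigma-r\cos\theta_+,\qquad
\theta_+=\max\{\theta,0\}.
\]
For $\theta>0$ we have $\ell=\sigma-\xi$, and $W_1$ is the potential of the
incident shock.

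\medskip
{\bf Problem 4 (Obstacle Problem).} {\it Find a bounded even function $W\ge0$
on $\Sigma$ with $F[W]\le0$, $F[W]=0$ in $\D:=\{W>0\}$, and $W=W_1$ on $r=1$.}

\subsection{Elliptic Tools}
We use the linear theory in \cite{GT}: maximum principles, Hopf's lemma, and the
Schauder, De Giorgi, and Krylov--Safonov estimates. We also use the following
four results. In (T1)--(T3), the operators are linear and uniformly elliptic with
bounded coefficients, and $C$ depends on these bounds.

\smallskip
(T1) {\it Evans--Krylov theory} (\cite{Ev}, \cite[\S\S17.4--17.5]{GT}). Let the
operators $\LL_t$ have nonpositive zeroth-order terms, and let their coefficients
and the functions $q_t$ be bounded in $C^2$ uniformly in $t$. In a smooth bounded
domain, $\sup_t(\LL_tv-q_t)=0$ has a unique classical solution with given
continuous boundary values. For some $\alpha>0$, a solution in $B_s$, $s\le1$,
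satisfies
\[
\|v(s\,\cdot)\|_{C^{2,\alpha}(B_{1/2})}
\le C\big(\sup\nolimits_{B_s}|v|+s^2\sup\nolimits_t\|q_t\|_{C^2}\big).
\]

(T2) {\it Local maximum principle} \cite[Theorem 9.26]{GT}. If $G\subset B_1$ is
open, $v\in C^2(G)\cap C(\overline G)$ is a subsolution, and $v\le0$ on
$\partial G\cap B_1$, then $v\le C(\int_Gv_+^{1/4})^4$ in $G\cap B_{1/2}$.

\smallskip
(T3) {\it Boundary Harnack inequality} (\cite{FGMS}, \cite[Theorem 1.1]{DS}). Let
$v_1,v_2$ be positive solutions of $a^{ij}v_{ij}=0$ on one side of an entire
Lipschitz graph, vanishing continuously on it. Applied at all scales, the
inequality gives $\sup v_1/v_2\le C\inf v_1/v_2$. Applying this to
$v_1-(\inf v_1/v_2)v_2$ shows that $v_1/v_2$ is constant.

\smallskip
(T4) {\it Hodograph regularity} \cite{KN}. Let $v$ be $C^2$ up to a $C^1$ arc
from one side, with $v=|\nabla v|=0$ and $v_{\nu\nu}\ne0$ on the arc. Let $v$
solve an elliptic equation $\mathcal F(\xx,v,\nabla v,\nabla^2v)=0$. If
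$\mathcal F\in C^{1,\alpha}$, then the arc is $C^{2,\alpha}$ and $v$ is
$C^{3,\alpha}$ up to it. If $\mathcal F$ is analytic, then the arc is analytic
and $v$ is analytic up to it.

\smallskip
The next observation is Caffarelli's; see \cite{Ca}.

\begin{lemma}\label{pos}
Let $\LL$ be elliptic, with bounded coefficients and no zeroth-order term. Let
$G\subset B_1$ be open, and let $v\in C^2(G)\cap C(\overline G)$ satisfy
$\LL v\le-\mu<0$ in $G$ and $v=0$ on $\partial G\cap B_1$. There is $\e>0$,
depending only on $\mu$ and the coefficient bounds, such that $v\ge-\e$ in $G$
implies $v\ge0$ in $G\cap B_{1/2}$.
\end{lemma}

\begin{proof}
For $y_0\in B_{1/2}$ and small $\e$, the function $v+4\e|y-y_0|^2$ is a strict
supersolution and is nonnegative on $\partial G$.
\end{proof}

\section{The Obstacle Problem}

Write $x=1-r$. The {\it cell} centered at $(r_0,\theta_0)\in\Sigma$ is the unit
disc $B_1$ in the coordinates $(X,Y)$ given by
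\[
r=r_0-\tfrac12r_0dX,\qquad \theta=\theta_0+\sqrt d\,Y,\qquad d=1-r_0 .
\]
We write $D$ for derivatives in $(X,Y)$, and $\nabla$ for those in $\xx$.
Parametrize $[A,1]$ by $a_t=r^2+t(1-r^2)$, $\kappa\le t\le1$. The operators
$r_0^2dL_{a_t}$ then satisfy the hypotheses of (T1) with the same constants in
all cells. Constants may depend on the data and, except in Lemma \ref{sep},
on $\kappa$.

\subsection{Existence and Basic Estimates}

\begin{lemma}\label{ex}
Problem {\rm 4} has a solution $W\in C^{1,1}_{\rm loc}(\Sigma)\cap C^3(\D)$ with
\begin{gather}
0\le V:=W_1-W\le Mx^3\quad\text{for some constant }M,\label{cubic}\\
\|W\|_{C^{1,1}(B_{1/2})}\le C\big(\sup\nolimits_{B_1}W+r_0^2d\big)
\quad\text{in every cell}.\label{c11}
\end{gather}
\end{lemma}

\begin{proof}
1. On $\{\e<r<1-\e\}$, which is a planar annulus after rescaling $\theta$,
solve
\[
F[W^\e]+\max_{0\le j\le1/\e}(-jW^\e)=0,\qquad
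W^\e=W_1\ \text{ on the boundary}.
\]
This is possible by (T1), and $W^\e$ is even by uniqueness. At a negative
minimum, $F[W^\e]\ge-f^*(1)$. Hence $W^\e\ge-\e f^*(1)$.

2. Where $W_1>0$, we have $\Delta W_1\le u_1$ and
$(Z-1)(Z-2)W_1=f(u_1)=g(u_1,r)$. Also $g(0,r)\le0$. So $F[W_1]\le0$ a.e., and
Aleksandrov's maximum principle on $\{W^\e>W_1\}$ gives $W^\e\le W_1$.

Suppose that $v=W_1-Mx^3-\e f^*(1)-W^\e$ has a positive maximum. It is interior,
and $W_1>Mx^3$ there. For large $M$ this forces $r>\max\{\sigma,\frac12\}$, so
$W_1=\frac12u_1(\sigma-\xi)^2$ nearby. For this polynomial,
\begin{equation}\label{qt}
f^*(a_t)-L_{a_t}W_1=f^*(a_t)-f^*(1)-(f^*)'(1)(a_t-1)=:q_t ,
\end{equation}
and $q_t$ is $x^2$ times a smooth function of $(r,t)$. Moreover,
$L_AW^\e\le f^*(A)$ and $L_Ax^3\le(12\kappa-9r)x^2\le-x^2$. Thus
$L_Av\ge Mx^2-q_\kappa>0$ for large $M$, which is impossible at the maximum.

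3. In a cell, $W^\e+\e f^*(1)\ge0$ solves a linear equation with operator
$r_0^2dL_a$ and right-hand side $O(r_0^2d)$. By the Krylov--Safonov estimate, a
subsequence converges locally uniformly to some $W\ge0$ satisfying
\eqref{cubic}. By (T1), $F[W]=0$ in $\D$. Since $g\in C^{1,1}$, Schauder theory
gives $W\in C^3(\D)$.

Harnack's inequality for $W^\e+\e f^*(1)$ shows in the limit that
$W\le Cr_0^2d\,s^2$ within cell distance $s$ of a zero of $W$. At a point at small
distance $s$ from $\{W=0\}$, (T1) then gives $s^{-1}|DW|+|D^2W|\le Cr_0^2d$.
Together with (T1) at the remaining points, this proves \eqref{c11}. Finally,
$F[W]=g(0,r)\le0$ a.e.\ on $\{W=0\}$.
\end{proof}

\begin{lemma}\label{edge}
Near $r=1$ we have $|\nabla V|\le Cx$. In $\D$, with
$s=\min\{1,\ell/\sqrt x\}>0$, we also have there
\begin{equation}\label{edge1}
|W_\eta|\le Cx^2/s,\qquad |\nabla^2V|+|\Pi-f(u_1)|\le Cx/s^2 .
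\end{equation}
\end{lemma}

\begin{proof}
Use the cell centered at the point, in which $|D\ell|\le C\sqrt d$. If
$\ell\ge C_1d^{3/2}$ at the center, with $C_1$ large, then $s\ge d$, and
$B_{s/C}\subset\D$ by \eqref{cubic}. In this ball
$\max_t(L_{a_t}(-V)-q_t)=0$ by \eqref{qt}, so (T1) gives
$s|DV|+s^2|D^2V|\le Cd^3$ at the center.

Otherwise $s\le C_1d$, and $W\le W_1\le Cd$ in the cell. Then $|D^2V|\le Cd$ in
$B_{1/2}$ by \eqref{c11}, and $|DV|\le Cd^2$ by interpolation with \eqref{cubic}.
In both cases the claims follow, since each derivative in $\xx$ costs at most a
factor $C/d$.
\end{proof}

\subsection{Monotonicity and Separation from the Sonic Circle of State (0)}
Let $\LL=a\Delta-r^2\partial_r^2$. Differentiating $g(u,r)=\Pi$ by
$\partial_\theta$, by $Z$, and in a constant direction $e$, we find in $\D$
\begin{equation}\label{lin}
L_aW_\theta=0,\qquad \LL\phi=br^2,\qquad \LL W_e=b\,\xx\cdot e .
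\end{equation}
The equation itself reads
\begin{equation}\label{LW}
\LL W=f^*(a)-2ZW+2W .
\end{equation}

The function $\phi$ vanishes on the free boundary
$\Gamma:=\partial\D\cap\Sigma$, and is bounded near $O$ by \eqref{c11}. By Lemma
\ref{edge}, its values on $r=1$ are $-u_1\sigma\ell_+=-\sigma|\nabla W|$. Since
$\LL\log r=1$, the function $\phi+\e\log r$ has no maximum in $\D$. Hence
$\phi\le0$, that is,
\begin{equation}\label{rad}
W/r^2\ \text{ is nonincreasing in }r .
\end{equation}
Thus $\D=\{r<R(\theta)\}$ for some function $R$. We have $R=1$ on
$(\theta_1,\pi]$, and $W\le W_1$ gives $R\le\sigma/\cos\theta_+<1$ on
$[\theta_w,\theta_1)$.

\begin{lemma}\label{sep}
There is $\delta>0$ such that $R\ge c_0+\delta$ for all small $\kappa$.
\end{lemma}

\begin{proof}
Let $c_*=c_0+2\delta<1$ and $t=c_*-r$. Then
\[
L_{c_*^2}\,t^{11/4}=\tfrac{11}4t^{7/4}
\Big\{\tfrac74(c_*+r)-\frac{c_*^2}r-2r\Big\}-2t^{11/4}.
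\]
The braces equal $c_0/2$ when $r=c_*=c_0$. So we can fix $r_*<c_0$ such that the
right side is at least $c_0t^{7/4}$ on $[r_*,c_*]$ for all small $\delta$.

On a fixed annulus around $r=r_*$ we have $A\le c_0^2$ for small $\kappa$, and
hence $L_{c_0^2}W\le f^*(c_0^2)=0$. By \eqref{rad}, $W\ge r^2W_1(1,\theta)$.
The weak Harnack inequality therefore gives $W\ge\e_*>0$ on $r=r_*$, with
$\e_*$ independent of $\kappa$.

Since $f^*(c_*^2)=O(\delta^2)$, we can fix $\delta$ with
$f^*(c_*^2)\le\e_*c_0\delta^{7/4}$. For small $\kappa$, $A\le c_*^2$ on the
annulus $r_*<r<c_0+\delta$. There
$\underline W=\e_*(t^{11/4}-\delta^{11/4})$ satisfies
\[
L_{c_*^2}\underline W\ge f^*(c_*^2)\ge L_{c_*^2}W ,
\]
and $\underline W\le W$ on both boundary circles. So $W\ge\underline W>0$ in this
annulus.
\end{proof}

We now fix $\kappa$ so small that Lemma \ref{sep} holds and
\begin{equation}\label{kap}
4\kappa<f^*\big((c_0+\delta)^2\big).
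\end{equation}

By the strong maximum principle, $\phi<0$ in $\D$. We claim that, for some
$\mu\in(0,c_0)$,
\begin{equation}\label{cone}
\mu|\nabla W|\le-\phi\qquad\text{for }c_0\le r<1 .
\end{equation}
For small $\mu$ this holds on $r=c_0$, on $r=1$, and on $\Gamma$. Suppose that
$\phi+\mu|\nabla W|+\e\log r$ has a positive maximum in $\D\cap\{r>c_0\}$. Then
$\phi+\mu W_e+\e\log r$ has a local maximum for some unit vector $e$. But this
function is a strict subsolution by \eqref{lin}. This proves \eqref{cone}.

By \eqref{cone}, $\mu|\partial_\theta(W/r^2)|\le-\partial_r(W/r^2)$, so $R$ is
Lipschitz. We define $\Omega$, $\Gsh$, and $P_2$ from $R$ as in \S2.1.

\subsection{Regularity of the Free Boundary and the Jump Relations}

\begin{lemma}\label{fb}
The curve $\Gamma$ is $C^{2,\alpha}$, and $W$ is $C^{3,\alpha}$ up to $\Gamma$
from $\D$. On $\Gamma$ we have $u>0$ and $\nabla^2W=u\,\nu\otimes\nu$, where
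$\nu$ is the outer unit normal.
\end{lemma}

\begin{proof}
1. Let $Q_j\to Q$ in $\Gamma$ and $t_j\to0$. Along a subsequence,
$w_j(y)=t_j^{-2}W(Q_j+t_jy)$ converges in $C^1_{\rm loc}$ to a function $w$, and
the sets $\{w_j>0\}$ converge to a Lipschitz subgraph $G$. Outside $G$, $w=0$.
In $G$ the convergence is in $C^2_{\rm loc}$ by (T1), and
\[
g(\Delta w,|Q|)=Q\cdot\nabla^2w\,Q .
\]
By \eqref{cone}, $-w_e\ge0$ whenever $|e-Q|\le\mu$. These derivatives vanish on
$\partial G$ and solve the same linearized equation. Each is positive or
identically zero, so any two are linearly dependent by (T3). Hence $w$ is a
function of $y\cdot\nu$ for some unit vector $\nu$.

In $G$, its second derivative is a root $u$ of $g(u,|Q|)=(Q\cdot\nu)^2u$. This
root is unique and positive, because $g_u\ge A>|Q|^2$ and, by Lemma \ref{sep},
$g(0,|Q|)<0$. After choosing the sign of $\nu$, we conclude that
$G=\{y\cdot\nu<0\}$ and $w=\frac u2(y\cdot\nu)^2$ in $G$.

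2. Take $Q_j=Q$ and fix $\e>0$. For unit vectors $e$ with $e\cdot\nu\ge\e$, the
functions $v_j=-\e^{-1}\partial_ew_j-w_j$ satisfy $v_j\ge-o(1)$ in $B_1$. By
\eqref{lin}, \eqref{LW}, and \eqref{kap}, the rescaled operator $\LL$ applied to
$v_j$ is at most $-4\kappa+o(1)$ in $\{w_j>0\}\cap B_1$. Lemma \ref{pos} shows
that $W_e\le0$ for all these $e$ in one neighborhood of $Q$. Hence the unit
directions $e$ of all chords of $\Gamma$ near $Q$ satisfy $|e\cdot\nu|\le\e$.
Since $Q$ and $\e$ are arbitrary, $\Gamma$ is $C^1$.

3. Given $\xx_j\to Q$ in $\D$, apply Step 1 with $Q_j$ a nearest point of
$\Gamma$ and $t_j=|\xx_j-Q_j|$. By Step 2, $\nu$ is the normal at $Q$, so
$\nabla^2W(\xx_j)\to u\,\nu\otimes\nu$. Thus $W$ is $C^2$ up to $\Gamma$, and
(T4) applies.
\end{proof}

On $\Gamma$, let $\tau$ be the counterclockwise unit tangent and $K$ the
curvature, so that $\nu_\tau=K\tau$. Write $\xx=h\nu+k\tau$. Then $h>0$,
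$R'=Rk/h$, and $h_\tau=Kk$. Lemma \ref{fb} gives
\begin{equation}\label{jump}
\nabla\phi=uh\nu,\qquad \Pi=g(u,r)=uh^2\qquad\text{on }\Gamma .
\end{equation}
These will be the Rankine--Hugoniot conditions. Subtracting
$g(u_1,r)=u_1\sigma^2$, we get
\begin{equation}\label{uh}
(\bar a-h^2)(u-u_1)=(h^2-\sigma^2)u_1\qquad\text{for some }\bar a\in[A,1].
\end{equation}

Differentiating $\nabla\phi=uh\nu$ along $\Gamma$ gives $\phi_{\tau\tau}=uhK$ and
$\phi_{\nu\tau}=hu_\tau+ukK$. By \eqref{id},
$\phi_{\nu\nu}=hu_\nu+ku_\tau-uhK$ and $\nabla\Pi=\nabla^2\phi\,\xx$. Hence
\begin{equation}\label{curv}
\Pi_\tau-h^2u_\tau=2hkuK,\qquad
\Pi_\nu-h^2u_\nu=2hku_\tau+(k^2-h^2)uK .
\end{equation}
Substitute $a\nabla u=\nabla\Pi+b\,\xx$ and eliminate $K$. With $J=a-h^2>0$, the
result is
\begin{equation}\label{bc}
2hkJ\,\Pi_\nu=\big(4h^2k^2+J(k^2-h^2)\big)\Pi_\tau+3h^2kr^2b
\qquad\text{on }\Gamma .
\end{equation}

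The function $W_\theta$ vanishes on $\Gamma$ and on the walls, is bounded near
$O$, and is positive on the interior of $\Gso$. Since $L_a\log r>0$, the minimum
principle for $W_\theta-\e\log r$ gives $W_\theta\ge0$ in $\Omega$. On $\Gamma$
we have $\partial_\nu W_\theta=-uk$. So Hopf's lemma and symmetry yield
\begin{equation}\label{k}
k>0\ \text{ on }\Gsh\setminus\{P_2\},\qquad k(P_2)=0 .
\end{equation}

\subsection{The Wedge Corner}

\begin{lemma}\label{corner}
Near $O$, the functions $\Pi$ and $u$ are H\"older continuous, and
$|\nabla\phi|\le Cr^{\lambda-1}$, where $\lambda=\pi/(\pi-\theta_w)<1$.
\end{lemma}

\begin{proof}
By \eqref{c11}, $\Pi$ is bounded near $O$. So is $u=\Delta W$, since
$g_u\ge\kappa$. The conformal map $(r,\theta)\mapsto(r^\lambda,\lambda\theta)$
takes $\Sigma$ to a punctured disc. Near the puncture, $W$ is bounded and has
bounded Laplacian, so it extends as a $C^1$ function. Thus
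$|W-W(O)|\le Cr^\lambda$. By (T1),
$\|W-W(O)\|_{C^{2,\alpha}(B_{1/2})}\le Cr_0^\lambda$ in the cells near $O$. This
gives the claims for $\Pi$ and $\phi$, and $u$ is a Lipschitz function of
$(\Pi,r)$.
\end{proof}

\section{Proof of Theorem \ref{main}: Existence of Solutions}

We must show that $u_A\le u\le u_1$ in $\D$, or equivalently that
$f(u_A)\le\Pi\le f(u_1)$. Put
\[
\zeta=f(u_A)-\Pi,\qquad \M v=\Delta v-\big(r^2(v/A)_r\big)_r .
\]
Where $\zeta>0$, we have $a=A$, so $W$ is smooth and $u=u_A-\zeta/A$. Also
$u_A'>0$ and $u_A''/u_A'\ge1/r-A'/A\ge-1/r$. Hence \eqref{id} gives
\begin{equation}\label{zeta}
\M\zeta=\big((A-r^2)u_A'\big)'+\frac Ar\,u_A'\ge(1-2\kappa)\,r\,u_A'>0
\qquad\text{in }\D\cap\{\zeta>0\}.
\end{equation}
We first control $\Pi$ as $r\to1$. In view of \eqref{edge1}, only $P_1$ needs
attention.

\begin{lemma}\label{P1}
Near $r=1$ we have $\zeta\le Cx$ in $\D$. If $b\equiv0$ in $\D$, then near $r=1$
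also $\Pi\le f(u_1)+Cx$ in $\D$, and $|\Pi-f(u_1)|\le Cx^{3/2}$ on $\Gamma$.
\end{lemma}

\begin{proof}
1. Consider the cell centered at $Q\in\Gsh$ close to $P_1$. In it,
$\ell_Y\ge\sqrt d/C$, so $\int_{\D\cap B_1}s^{-1/2}\,dX\,dY\le C$. Therefore (T2)
turns a bound $v\le m/s^2$, for a subsolution with $v\le0$ on $\Gamma$, into
$v\le Cm$ in $B_{1/2}$. Since $\LL W_\eta=b\eta\ge0$, this and \eqref{edge1} give
$W_\eta\le Cd^2$ in $B_{1/2}$.

2. The function
\[
v=-\frac{N\phi}{\sqrt d}-\frac Wd-\frac{W_\eta}{Nd^2}
\]
vanishes on $\Gamma$, and $d\LL v\le-\LL W\le-\kappa$ for small $d$. In
$\D\cap B_{1/2}$, Lemma \ref{edge} gives $-\phi\ge u_1\sigma\ell-Cd$, and
$W\le W_1\le C\sqrt d\,\ell$. So $v\ge-CN\sqrt d-C/N$ once $N$ is large. Fix $N$
large and then take $d$ small. Lemma \ref{pos} gives $v\ge0$ near $Q$, and hence
$W_\eta\le-N^2d^{3/2}\phi$.

Write $\nu(Q)=(\cos\vartheta,\sin\vartheta)$. Since $h,k>0$, we may take
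$\theta-\pi/2<\vartheta<\theta$. Differentiating the last inequality along $-\nu$
at $Q$ gives $\sin\vartheta\ge-N^2d^{3/2}$. By \eqref{cubic},
$0\le\sigma-\xi\le Cd^{3/2}$ at $Q$. Hence
$h=r\cos(\theta-\vartheta)\ge\sigma-Cd^{3/2}$, and \eqref{uh} yields
$\Pi(Q)\ge f(u_1)-Cd^{3/2}$.

3. Since $f(u_A)\le f(u_1)-x/C$, it follows that $\zeta<0$ on $\Gamma$ near
$P_1$. By \eqref{zeta}, \eqref{edge1}, and Step 1 with the operator $d\M$, we get
$\zeta\le Cd$ in $\D\cap B_{1/2}$. At the points of $\Omega$ near $r=1$ that lie
in none of these half-cells, $s\ge1/C$, and \eqref{edge1} suffices.

4. If $b\equiv0$, Steps 1 and 2 apply to $-W_\eta$ as well. Then
$|\vartheta|\le Cd^{3/2}$, and so $|\Pi(Q)-f(u_1)|\le Cd^{3/2}$. Where
$\Pi>f(u_1)$, we have $a=1$ and $\Delta\Pi=(r^2\Pi_r)_r$. So Step 3 applies to
$\Pi-f(u_1)-Cd^{3/2}$.
\end{proof}

\begin{lemma}\label{low}
We have $\zeta\le0$, and hence $b\equiv0$, in $\D$.
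\end{lemma}

\begin{proof}
We first construct a weight. The function $y=(1-r^2)^{3/(2\kappa)-1}$ solves
$((A-r^2)y)'=-3ry$. It follows that $\M(Ay)=-2y$ and $(Ay)'=r^2y'-ry<0$. The
function $\M(1-\log r)$ is bounded, and equals $-(1-2\kappa)(5-4\kappa)<0$ at
$r=1$. So, for large $N$, the weight $\omega=1-\log r+NAy\ge1$ satisfies
$\M\omega<0$ and $\omega'<0$.

Suppose that $\zeta>0$ somewhere. By Lemmas \ref{corner} and \ref{P1},
$\zeta/\omega$ attains a maximum $t>0$ at a point of $\D\cup\Gamma$. Since
$\M(\zeta-t\omega)>0$ nearby in $\D$, the point lies on $\Gamma$, and by symmetry
we may take it on $\Gsh$. There $a=A$ and $0<u<1$, so \eqref{jump} and
\eqref{kap} give
\[
J=A-h^2=f^*(A)/u>4\kappa,\qquad k^2=J-(A-r^2)>\tfrac34J .
\]
At this point $\Pi$ is touched from below by $f(u_A)-t\omega$, whose gradient is
$\mu\xx$ for some $\mu>0$. Hence $\Pi_\tau=\mu k$ and $\Pi_\nu\le\mu h$. Since
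$b\ge0$, \eqref{bc} gives $3h^2J\ge4h^2k^2+Jk^2$. This contradicts $4k^2>3J$.
\end{proof}

\begin{lemma}\label{up}
The function $\rho=\rho_0+u$ is continuous on $\overline\Omega$, satisfies
$A\le c^2(\rho)\le1$, and solves Problem {\rm 3}. The curve $\Gamma$ is
analytic, and $\rho$ is analytic on $\D\cup\Gamma$. Every local extremum of $\rho$
in $\overline\Omega$ lies in $\Gso\cup\{P_2\}$.
\end{lemma}

\begin{proof}
1. By Lemmas \ref{corner}, \ref{P1}, and \ref{low}, $\Pi$ is continuous on
$\overline\Omega$ and equals $f(u_1)$ on $\Gso$. Since $b=0$, it solves
$\Delta\Pi=(r^2\Pi_r/a)_r$, where $a$ is locally Lipschitz on $\D\cup\Gamma$. We
claim that $\Pi$ is constant near any local extremum outside $\Gso\cup\{P_2\}$.

In $\D$, which contains the walls, this is the strong maximum principle. On
$\Gsh\setminus\{P_2\}$, we have $\Pi_\tau=0$ at the extremum. Then $\Pi_\nu=0$ by
\eqref{bc} and \eqref{k}, and Hopf's lemma applies.

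Near $O$, the gradient estimate in cells gives
$|\nabla a|\le C|\nabla\Pi|\le C/r$. So the operator applied to $-\log r-r$ equals
$-1/r+O(1)<0$. Adding small multiples of this function to $\pm\Pi$ shows that
$\Pi(O)$ lies between the extreme values of $\Pi$ on each small circle. An
extremum at $O$ is therefore also attained on such a circle, and the strong
maximum principle applies again.

2. By \eqref{k}, $h(P_2)=R(\theta_w)<R(0)\le\sigma$. So \eqref{uh} gives
$\Pi(P_2)<f(u_1)$. If $\max\Pi>f(u_1)$, the set of maximum points would be open
and closed in $\overline\Omega$ by Step 1, which is absurd. Thus
$u_A\le u\le u_1$, and $W$ solves the analytic elliptic equation
$f(\Delta W)=\Pi$ in $\D$. Interior analyticity and (T4) give the stated
regularity. Since $\Pi$ is not constant, it is nowhere locally constant. This
proves the assertion on extrema.

3. Equation \eqref{rho} follows from \eqref{id}, and the wall condition from
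evenness. By \eqref{jump}, $h=\bar c(\rho)$, so \eqref{k} and $R'=Rk/h$ give
\eqref{rh}. Finally, insert $J=c^2-h^2$, $b=0$, and
\[
r\partial_\nu=h\partial_r-\frac kr\partial_\theta,\qquad
r\partial_\tau=k\partial_r+\frac hr\partial_\theta
\]
in \eqref{bc}. It becomes $hr^{-2}(\beta_1\Pi_r+\beta_2\Pi_\theta)=0$, which is
\eqref{obl}.
\end{proof}

In particular, $\rho_0<\rho(P_2)<\rho<1$ on
$\overline\Omega\setminus(\Gso\cup\{P_2\})$.

\begin{lemma}\label{convex}
The curvature $K$ is positive on $\Gsh$.
\end{lemma}

\begin{proof}
Let $Q\in\Gsh\setminus\{P_2\}$. Each component of $\{\rho<\rho(Q)\}$ in
$\overline\Omega$ contains a local minimum, which must be $P_2$. Each component of
$\{\rho>\rho(Q)\}$ contains a local maximum, and hence contains $\Gso$. So both
sets are arcwise connected.

Suppose that $\rho_\tau(Q)=0$. Then $\nabla\rho(Q)=0$ by \eqref{bc}. The first
nonzero Taylor term $H$ of $\rho-\rho(Q)$ thus has degree $n\ge2$. By \eqref{rho},
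it is harmonic after a linear change of variables. By \eqref{bc}, a transversal
derivative of $H$ vanishes on the tangent line, so $H$ itself does not vanish
there. Hence $H$ changes sign $n$ times on the inner half-circle. We obtain three
short segments from $Q$ into $\Omega$ on which the signs of $\rho-\rho(Q)$
alternate.

Join the two outer segments within the set where $\rho-\rho(Q)$ has their sign.
This gives a Jordan curve in $\overline\Omega$ through $Q$, whose interior lies in
$\Omega$ and contains the middle segment. Then $\rho$ has a local extremum in
that interior, contrary to Lemma \ref{up}.

So $\rho_\tau\ne0$ on $\Gsh\setminus\{P_2\}$, and its sign is positive since
$\rho(P_2)<\rho(P_1)$. By \eqref{curv},
\begin{equation}\label{K}
2hkuK=(c^2-h^2)\rho_\tau>0 .
\end{equation}
At $P_2$, the second identity in \eqref{curv} reads $(c^2-h^2)\rho_\nu=-h^2uK$.
Since $P_2$ is the minimum point, Hopf's lemma in $\D$ gives $\rho_\nu<0$. Hence
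$K(P_2)>0$.
\end{proof}

\section{Proof of Theorem \ref{main}: Optimal Regularity near the Sonic Boundary}

Let $\psi=(\gamma-1)(p(1)-p(\rho))$, which is positive in $\D$, and let
$E=1-r^2/c^2$. Then $E$ is a smooth function of $(x,\psi)$. For small $x$, Lemma
\ref{up} gives
\begin{equation}\label{E}
\psi\le C_1x,\qquad \kappa x\le E\le2x,\qquad E=2x-\psi+O(x^2).
\end{equation}
Equation \eqref{rho} becomes
\begin{equation}\label{div}
(E\psi_x)_x-r^{-1}\psi_x+r^{-2}\psi_{\theta\theta}=0,
\end{equation}
or, after expansion,
\begin{equation}\label{nondiv}
E\psi_{xx}+(1+O(x))\psi_x-(1+O(x))\psi_x^2+r^{-2}\psi_{\theta\theta}=0 .
\end{equation}
In a cell, \eqref{div} is a uniformly elliptic equation in divergence form for
the bounded function $\psi/d$. Its coefficients are smooth in $(X,\psi/d)$,
uniformly in $d$. By the De Giorgi and Schauder estimates,
\begin{equation}\label{int}
|D^j(\psi/d)|\le C(j,\e)\ \text{ in }B_{\e/2}\quad\text{for all }j,
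\qquad\text{if }B_\e\subset\D .
\end{equation}

\subsection{Regularity away from $P_1$}

\begin{lemma}\label{sonic}
For every $\alpha\in(0,1)$, $\psi$ is $C^{1,\alpha}$ up to
$\Gso\setminus\{P_1\}$, and $\psi_x=1$ there.
\end{lemma}

\begin{proof}
Fix $\theta_0\in(\theta_1,\pi]$ and $0<y_0<\theta_0-\theta_1$. Let
$y=\theta-\theta_0$ and $S=\{0<x<x_0,\ |y|<y_0\}\subset\D$. In each step $x_0$ is
chosen small, and all constants are locally uniform in $\theta_0$.

1. Let $\chi=(y_0^2-y^2)^2$, so that $\chi''\ge-C\chi$. Choose $\mu>0$ such that
$\mu\chi\le\frac12$, and $\mu x\chi\le\psi$ on $\partial S$. At a positive maximum
of $\mu x\chi-\psi$, equation \eqref{nondiv} would give
$0\ge\mu\chi(1-\mu\chi-Cx_0)>0$. Hence, with a new constant $\mu\in(0,1)$, we have
$\psi\ge\mu x$ near $(x,y)=(0,0)$.

2. Let $w=x\big((x/x_0)^\alpha+(y/y_0)^2\big)$. Then $w\ge x$ on $\partial S$,
and in $S$
\[
0<w_x\le3,\qquad 0\le xw_{xx}\le\alpha w_x,\qquad x+|w_{yy}|\le Cx_0w_x .
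\]
The function $\psi-x-C_1w$ is nonpositive on $\partial S$. At a positive maximum
we would have $E\le x+Cx^2$, and \eqref{nondiv} would give
$0\le C_1w_x(\alpha-1+Cx_0)<0$. So $\psi\le x+Cx^{1+\alpha}$ on $y=0$.

3. Shrink $S$ so that $\psi\ge\mu x$ in $S$. Then $x-(1-\mu)w-\psi\le0$ on
$\partial S$. At a positive maximum of this function we would have $w<x$, hence
$w_x\le1+\alpha$, and also $E\le(2-\mu)x+Cx^2$. So \eqref{nondiv} would give
\[
0\ge(1-\mu)w_x\big(1-(1-\mu)(1+\alpha)-(2-\mu)\alpha-Cx_0\big).
\]
This is false if $\alpha<\mu/(3-2\mu)$ and $x_0$ is small. For such $\alpha$,
therefore, $\psi\ge x-Cx^{1+\alpha}$ on $y=0$. By local uniformity in $\theta_0$,
we may now repeat this step with $\mu$ as close to $1$ as we wish. Then every
$\alpha<1$ is allowed.

4. In cells, we have shown that $(\psi-x)/d=O(d^\alpha)$ for every $\alpha<1$.
Interpolation with \eqref{int} gives the same for its first two derivatives.
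Thus $|\nabla(\psi-x)|\le Cx^\alpha$ and $|\nabla^2\psi|\le Cx^{\alpha-1}$, which
imply the lemma.
\end{proof}

\subsection{The Lipschitz Estimate at $P_1$}

\begin{lemma}\label{lip}
In $\overline\Omega\cap\{x>0\}$, for small $x$, we have $|\psi_x|\le C$ and
$|\psi_\theta|\le C\sqrt x$. On $\Gsh$, moreover, $|\nabla\psi|\le C\sqrt x$.
\end{lemma}

\begin{proof}
1. Near $P_1$ the shock is a graph $\theta=\Theta(x)$. At $P_1$ we have
$\bar c=\sigma<1$ and $\beta_1\ne0$. So $\Theta'=-1/R'$ and
$\beta:=\beta_2/\beta_1+\Theta'$ are smooth functions of $x$ and of the value of
$\psi$ on the shock. For small $d$, put
\[
\Psi(X,Y)=d^{-1}\psi\big(dX,\Theta(dX)+\sqrt d\,Y\big),\qquad
|X-1|\le\tfrac12,\quad0\le Y\le1 .
\]
With $T=\partial_X-\sqrt d\,\Theta'\partial_Y$, equations \eqref{div} and
\eqref{obl} become
\begin{equation}\label{Psi}
T\Big(\frac Ed\,T\Psi\Big)-\frac{T\Psi}r+\frac{\Psi_{YY}}{r^2}=0,\qquad
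\Psi_X=\sqrt d\,\beta\,\Psi_Y\ \text{ on }Y=0 .
\end{equation}
The equation is uniformly elliptic and in divergence form. All coefficients are
Lipschitz functions of $X$, $\Psi(X,Y)$, and $\Psi(X,0)$, uniformly in $d$.

Write $B_t^+(z)=B_t(z)\cap\{Y\ge0\}$ and $z_0=(1,0)$. Below,
$z\in B^+_{1/4}(z_0)$ and $t\le\frac18$. We have $0\le\Psi\le C$ by \eqref{E}, and
$\Psi(X,0)\le C\sqrt d$ by Lemma \ref{P1}. The interior and boundary oscillation
estimates \cite[Theorems 8.22 and 8.27]{GT} give, for some $\alpha>0$,
\begin{equation}\label{osc}
\osc_{B_t^+(z)}\Psi\le C(t^\alpha+\sqrt d).
\end{equation}

2. Suppose that $|D\Psi|\le2/t$ on $B_t^+(z)$ and on its projection to
$\{Y=0\}$. We claim that
\begin{equation}\label{grad}
t|D\Psi(z)|\le C\osc_{B_t^+(z)}\Psi .
\end{equation}
After dilating $B_t(z)$ to unit size, the coefficients in \eqref{Psi} have bounded
Lipschitz norms. For $z'\in B_t^+(z)$, let $t'=(t-|z'-z|)/4$. Let $N$ be the
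supremum over $z'$ of the scale-invariant $C^{1,1/2}$ norm of $\Psi-\Psi(z')$ on
$B^+_{t'}(z')$. It is finite because $\Psi$ is smooth.

The local $C^{1,1/2}$ estimate for the Dirichlet problem \cite[\S8.11]{GT} bounds
each such norm by $C\osc\Psi$ plus $C$ times the corresponding norm of the trace
on $B_{2t'}(z')\cap\{Y=0\}$. By the boundary condition in \eqref{Psi}, the latter
is at most $\osc\Psi+C\sqrt d\,N$. For small $d$ we absorb the last term and
obtain \eqref{grad}.

3. Let $\varrho(z)=\frac14-|z-z_0|$, and let $z$ maximize $\varrho|D\Psi|$ on
$B^+_{1/4}(z_0)$. If the maximum exceeds $2$, put $t=1/|D\Psi(z)|<\varrho(z)/2$.
Then $\varrho\ge\varrho(z)/2$ on $B_t^+(z)$ and on its projection, so Step 2
applies. Together with \eqref{osc}, it gives $1\le C(t^\alpha+\sqrt d)$, and hence
$t\ge1/C$. In either case $|D\Psi|\le C$ on $B^+_{1/8}(z_0)$.

Since $\psi_x=T\Psi$ and $\psi_\theta=\sqrt d\,\Psi_Y$, the first two bounds hold
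for $\theta-\Theta(x)<\sqrt x/8$. Elsewhere they follow from \eqref{int}. On the
shock, $\psi_x=(\beta_2/\beta_1)\psi_\theta$, which gives the last bound.
\end{proof}

\section{Proof of Theorem \ref{main}: Global Solutions}

Lemma \ref{up} provides a subsonic solution of Problem 3, analytic away from $O$
and $\Gso$. It is H\"older continuous on $\overline\Omega$ by Lemmas \ref{corner}
and \ref{lip}. By \eqref{rh}, $R\in C^1([\theta_w,\theta_1])$. By \eqref{K} and
Lemma \ref{lip}, $K=O(\sqrt x)$ at $P_1$, so $R\in C^2([\theta_w,\theta_1])$.

Property (i) follows from Lemmas \ref{sep} and \ref{fb}. Property (ii) follows from
Lemma \ref{convex}: the angle of $\nu$ increases strictly from $\theta_w$ at $P_2$
to $0$ at $P_1$. Property (iii) follows from Lemmas \ref{sonic} and \ref{lip}. On
$\Gso\setminus\{P_1\}$, the inner value of $\rho_r$ is $1/(\gamma-1)$ and the outer
value is $0$. Along the shock, on the other hand, $\nabla\rho\to0$ at $P_1$. This
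proves (iv).

It remains to solve Problem 2. Put $\m=\nabla\phi$ in $\Omega$. Outside $\Omega$,
take state (1) in $\{r>1,\ \xi<\sigma,\ \eta>0\}$ and state (0) elsewhere. By
\eqref{id}, system \eqref{sss} holds in $\Omega$, and $\m$ is tangent to the walls
by evenness. By Lemma \ref{edge}, $(\rho,\m)$ is continuous across
$\Gso\setminus\{P_1\}$. By \eqref{jump}, the Rankine--Hugoniot conditions
$[\m]\cdot\nu=h[\rho]$ and $h[\m]=[p]\nu$ hold on $\Gsh$.

Integrating $Z\m=\nabla p$ inward along rays shows that $\m$ is bounded near
$P_1$. Near $O$, $|\m|\le Cr^{\lambda-1}$ by Lemma \ref{corner}. So the fluxes
through small circles about these two points tend to zero, and $(\rho,\m)$ is a
weak solution in the whole sector. Theorem \ref{main} is proved. \qed

\begin{remark}
The convexity statement in \cite[Theorem 2.1]{CDX} leaves out $P_2$; Lemma
\ref{convex} shows that this is unnecessary. A comment following that theorem says
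that the curvature has a positive limit at $P_1$. We found the limit to be zero.
In fact, no solution of Problem 3 that is Lipschitz up to $P_1$ can have
$K\ge K_0>0$ near $P_1$.

To see this, test \eqref{div} with $\chi_1(x/d)\chi_2((\theta-\theta_1)/\sqrt d)$.
Here $\chi_1\ge0$ is a bump function supported in $(1,2)$, and $\chi_2$ is a cutoff
equal to $1$ near $0$. Since $\psi$ and $E$ are $O(d)$ and $\nabla\psi$ is bounded,
integration by parts gives
$\int_{\Gsh}\chi_1r^{-2}\psi_\theta\,dx=O(d^{3/2})$. Along the shock,
$d\psi/dx=\beta\psi_\theta$ with $\beta(P_1)=2/R'>0$, and $\bar c_\tau=Kk$. So
$\psi_\theta$ is comparable to $K$, and $K\ge K_0$ would make the integral at least
$d/C$. Strict convexity up to $P_1$ must therefore be understood as in Theorem
\ref{main}(ii).
\end{remark}

\end{document}
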